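\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{theoremI}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Past}{\mathrm{Past}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of stationary planar forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garcia-Sanchez determined how many finite, one-ended and two-ended trees can coexist in a stationary planar forest of finite edge intensity. The two constraints specific to the plane are that there are at most two one-ended trees, and that two of them leave room for only finitely many two-ended trees. We give a short proof of the whole classification, including its optimality. The first constraint is reduced to Euler's bound for bipartite planar graphs. The second, originally obtained by ordering an infinite family of topological lines, follows from looking at three squares: of three arcs that share only their endpoints, one is surrounded by the other two.
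\end{abstract}

\noindent\textbf{MSC2020:} 60D05, 60K35.\\
\textbf{Keywords:} random forests, topological ends, stationarity, Euler's formula, theta graphs.

\section{Introduction}

Let $G=(V,E)$ be a \emph{random geometric forest} in the sense of~\cite{GSa}. Thus $V$ is a random locally finite subset of $\R^2$, $E$ is a random set of ordered pairs of distinct vertices, all degrees are finite, and the underlying undirected graph has no cycle. Each edge is drawn as a line segment, and orientations are ignored unless we say otherwise. The connected components of $G$ are called its \emph{trees}. An \emph{end} of a tree is a class of infinite simple paths in it, two paths being identified when they differ by finitely many vertices. We write $N_0$, $N_1$ and $N_2$ for the numbers of finite, one-ended and two-ended trees. Our standing hypotheses are those of~\cite{GSa}.

\begin{assumption}\label{ass}
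The forest $G$ has the following three properties.
\begin{itemize}
\item \textbf{Planarity.} Two distinct segments of $G$ are disjoint, except possibly for a common endpoint.
\item \textbf{Stationarity and ergodicity.} The probability space carries a measurable, measure-preserving and ergodic action $(\theta_s)_{s\in\R^2}$ with $G\circ\theta_s=s+G$.
\item \textbf{Finite edge intensity.} The expected number $\Lambda$ of edges meeting $[0,1]^2$ is finite.
\end{itemize}
\end{assumption}

\subsection*{Main results}

Our purpose is to give a simple proof of the following classification.

\begin{theoremI}[{\cite[Theorem 1]{GSa}}]\label{thm_main}
Almost surely, no tree of $G$ has more than two ends. The triple $(N_0,N_1,N_2)$ is almost surely constant and satisfies
\[
N_0\in\{0,\infty\},\qquad N_1\leq2,\qquad N_1=2\implies N_2<\infty.
\]
Conversely, each triple in $(\Z_+\cup\{\infty\})^3$ obeying these constraints is attained by a forest satisfying Assumption~\ref{ass}.
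\end{theoremI}

The difficulty lies in the last two constraints. In~\cite{GSa}, the bound $N_1\leq2$ comes from an analysis of the cyclic order in which paths leave a large box. For the implication, the two one-ended trees are joined by infinitely many segments, called \emph{doors}. A planar ordering theorem, proved with the Jordan--Sch\"onflies theorem and the axioms of betweenness, puts a total order on the doors. Stationarity then shows that this order is that of $\Z$, and that each two-ended tree crosses all the doors.

We deduce both constraints from one finite plane graph. Take finitely many squares such that no path to infinity in a one-ended tree visits two of them. The bipartite graph recording which one-ended tree meets which square is then planar. If $N_1\geq3$, a box of side $n$ contains on the order of $n^2$ squares of degree at least three, but meets only $O(n)$ infinite trees. This violates Euler's bound. If $N_1=2$, three squares and the two trees form a theta graph, so one square is surrounded by a cycle through the other two. When the squares are far enough apart, the cycle also surrounds as large a neighborhood of that square as we wish. Every two-ended tree entering this neighborhood must escape through one of the other two squares, and this bounds $N_2$.

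For completeness, we also recover the second result of~\cite{GSa}, whose lattice version is due to Chaika and Krishnan~\cite{CK}.

\begin{theoremI}[{\cite[Theorem 2]{GSa}}]\label{thm_directed}
Suppose moreover that, almost surely, $G$ is non-empty, no edge appears with both orientations, each vertex has out-degree one, and the second coordinate tends to $+\infty$ along each infinite directed path. Then either $G$ is almost surely one tree with one end, or $G$ is almost surely made of infinitely many two-ended trees.
\end{theoremI}

\subsection*{Planar tools}

Besides the Jordan curve theorem, the constraints in Theorem~\ref{thm_main} need only two textbook facts.
\begin{itemize}
\item \textbf{Euler's bound}~\cite[Chapter 4]{Die}. Contracting edges of a finite planar graph leaves it planar, and a simple bipartite planar graph with $v$ vertices has at most $2v$ edges.
\item \textbf{The theta lemma}~\cite[Lemma 64.1]{Mun}. If three simple arcs in $\R^2$ have the same two endpoints and are otherwise disjoint, then one of them lies, endpoints excepted, inside the Jordan curve formed by the other two.
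\end{itemize}
The theta lemma is usually stated as follows: the complement of the three arcs has three components, and each is one side of the curve formed by two of the arcs. Considering the unbounded component gives the form above.

\subsection*{Related works}

Several of our ingredients come from~\cite{GSa}: squares whose past is confined to a larger square, the remark that a two-ended tree can cross a cycle made of doors and one-ended trees only at a door, and the idea of building examples from contours of a pruned uniform spanning tree. The proof of Theorem~\ref{thm_directed} is a condensed form of the one given there, and the count of trifurcations is that of Burton and Keane~\cite{BK89}. What we add is the reduction to Euler's bound and the argument with three squares. The latter replaces Sections~5 and~6 of~\cite{GSa}.

In a later paper~\cite{GSb}, Garcia-Sanchez classifies the end structures of invariant percolations on quasi-transitive planar graphs, a setting we do not treat. The same two constraints appear there in the amenable case, with proofs inspired by~\cite{GSa}. On $\Z^2$, the study of how the infinite clusters of a stationary percolation are arranged goes back to Burton and Keane~\cite{BK91}. See also Mester~\cite{Mes}, who compares the ends of primal and dual clusters to show that at most two clusters have critical probability below one. Our proof of the constraints needs neither an ambient lattice nor a dual graph.

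\subsection*{Structure of the paper}

Section~\ref{sec_trif} deals with the assertions that do not depend on the dimension. Section~\ref{sec_squares} builds the finite plane graph and proves $N_1\leq2$. Section~\ref{sec_three} proves $N_1=2\implies N_2<\infty$. The examples in Section~\ref{sec_examples} complete the proof of Theorem~\ref{thm_main}, and Section~\ref{sec_directed} derives Theorem~\ref{thm_directed}.

\section{Trifurcations}\label{sec_trif}

This section fixes notation and recalls the classical part of the argument. The variables $N_0,N_1,N_2$ are translation invariant, so by \emph{ergodicity} we may treat them as constants. Put $B_r\coloneqq[-r,r]^2$, and for an integer $n\geq1$ let $\chi_n$ be the number of edges meeting $\partial B_n$. Since $8n$ unit squares cover $\partial B_n$,
\begin{equation}\label{eq_boundary}
\E[\chi_n]\leq8\Lambda n.
\end{equation}
We work on the almost sure event that each compact set meets finitely many edges. Each infinite tree is identified with the union of its segments. These sets are closed, connected and unbounded, and they are pairwise disjoint by \emph{planarity}.

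\begin{proposition}\label{prop_classical}
One has $N_0\in\{0,\infty\}$, and almost surely every tree has at most two ends.
\end{proposition}

\begin{proof}
Mark the lexicographically smallest vertex of each finite tree. The expected number of marks in $z+[0,1)^2$ does not depend on $z\in\Z^2$. Summing over $z$ gives $N_0\in\{0,\infty\}$.

Call a vertex a \emph{trifurcation} if it is the start of three infinite simple paths that are otherwise disjoint. Any tree with at least three ends has one. From each trifurcation in $B_n$, follow three such paths up to their first vertex outside $B_n$. Together these paths form a finite forest, in which the trifurcations of $B_n$ have degree at least three. Each leaf lies outside $B_n$ and has its neighbor in $B_n$, so there are at most $\chi_n$ leaves. A finite forest has at least as many leaves as vertices of degree three or more, so $B_n$ contains at most $\chi_n$ trifurcations. If $\tau$ is the expected number of trifurcations in $[0,1)^2$, then \eqref{eq_boundary} gives $4n^2\tau\leq8\Lambda n$ for all $n$. Hence $\tau=0$, and almost surely there is no trifurcation.
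\end{proof}

\section{Separated squares}\label{sec_squares}

We now build the finite plane graph on which both planar constraints rest. From each point $x$ of a one-ended tree, whether a vertex or not, there is a unique simple path to infinity in that tree. We call it the \emph{ray} of $x$ and denote it by $\pi_x$. A ray eventually leaves any compact set for good. Two rays $\pi_x,\pi_y$ of the same tree merge, so the path from $x$ to $y$ in that tree is contained in $\pi_x\cup\pi_y$.

\begin{definition}[Past and separation]
The \emph{past} of a compact set $K$ is the set $\Past(K)$ of points $x$ of one-ended trees such that $\pi_x$ meets $K$. Finitely many closed squares are \emph{separated} if they are pairwise disjoint and no ray meets two of them.
\end{definition}

\begin{lemma}\label{lem_past}
The past of any compact set is bounded. Moreover, if $0<r\leq R$ and $z_1,\dots,z_m$ are distinct points of $3R\Z^2$ with $\Past(z_i+B_r)\subset z_i+B_R$ for all $i$, then the squares $z_i+B_r$ are separated.
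\end{lemma}

\begin{proof}
Removing a vertex $v$ from a one-ended tree leaves finitely many branches. By K\"onig's lemma only one of them is infinite, and rays starting in it avoid $v$. So $\Past(\{v\})$ is bounded. A ray meeting a compact set $K$ passes through an endpoint of one of the finitely many edges meeting $K$, which proves the first assertion.

If a ray visited $z_i+B_r$ at a point $x$ and later visited $z_j+B_r$ with $j\neq i$, then $x$ would lie in both $z_i+B_R$ and $z_j+B_R$. These two squares are disjoint.
\end{proof}

\begin{definition}[Skeleton]
Let $S_1,\dots,S_m$ be separated squares with centers $z_1,\dots,z_m$. Whenever a one-ended tree $T$ meets $S_i$, pick a ray of $T$ starting in $S_i$, and let $x_{i,T}\in\partial S_i$ be its last point in $S_i$. The segment $[z_i,x_{i,T}]$ is called a \emph{spoke}. Let $F_T$ be the finite tree formed by the points $x_{i,T}$, as $i$ varies, and the paths of $T$ between them. The \emph{skeleton} is the union of the trees $F_T$ and the spokes.
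\end{definition}

\begin{lemma}\label{lem_skeleton}
The skeleton is a finite graph drawn without crossings.
\end{lemma}

\begin{proof}
Only finitely many trees meet the squares. By separation and the choice of a last point, the ray of $x_{i,T}$ meets $S_1\cup\dots\cup S_m$ only at $x_{i,T}$. As $F_T$ is covered by such rays, it touches the squares only at the points $x_{i,T}$. The trees $F_T$ are pairwise disjoint. Finally, the spokes in $S_i$ join $z_i$ to distinct points of $\partial S_i$, so they meet each other only at $z_i$.
\end{proof}

\begin{proposition}\label{prop_N1}
One has $N_1\leq2$.
\end{proposition}

\begin{proof}
Suppose that $3\leq N_1\leq\infty$. Call $z$ \emph{good} if $z+B_r$ meets at least three one-ended trees and $\Past(z+B_r)\subset z+B_R$. Taking first the integer $r$ and then the integer $R\geq r$ large enough, the origin is good with probability $p>0$.

Let $z_1,\dots,z_m$ be the good points among the $(2n-1)^2$ points of $3R\Z^2$ interior to $B_{3Rn}$. The squares $z_i+B_r$ lie in $B_{3Rn}$ and are separated by Lemma~\ref{lem_past}. Let $t$ be the number of one-ended trees meeting at least one of them. Each of these trees meets $\partial B_{3Rn}$, so $t\leq\chi_{3Rn}$.

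In the skeleton of these squares, contract each $F_T$ to a point. The result is a simple bipartite planar graph with $m+t$ vertices and at least $3m$ edges. Euler's bound gives $3m\leq2(m+t)$, that is, $m\leq2t$. By \emph{stationarity} and \eqref{eq_boundary},
\[
p(2n-1)^2=\E[m]\leq2\,\E[\chi_{3Rn}]\leq48\Lambda Rn,
\]
which fails for large $n$.
\end{proof}

\section{Three squares}\label{sec_three}

The remaining constraint is obtained by applying the theta lemma to the skeleton of three squares, as in Figure~\ref{fig_theta}.

\begin{proposition}\label{prop_N2}
If $N_1=2$, then $N_2<\infty$.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\filldraw[fill=gray!15,very thick] (-4,1.3)--(0,2)--(4,1.3)--(4,-1.3)--(0,-2)--(-4,-1.3)--cycle;
\draw (0,2)--(0,-2);
\foreach \x/\k in {-4/2,0/1,4/3}{
  \draw (\x-0.35,-0.35) rectangle (\x+0.35,0.35);
  \draw[dashed] (\x-1,-1) rectangle (\x+1,1);
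  \fill (\x,0) circle (2pt);
  \node at (\x+0.66,0.68) {\small $S'_{\k}$};
  \node at (\x-0.66,0.22) {\small $S_{\k}$};
}
\fill (0,2) circle (2pt) node[above] {$a\in T$};
\fill (0,-2) circle (2pt) node[below] {$a'\in T'$};
\node at (2.6,1.9) {$J$};
\draw[dotted,thick] (-5.8,-0.2)--(-2.8,-0.2)--(-1.4,-0.7)--(1.4,-0.7)--(2.8,-0.2)--(5.8,-0.2);
\fill[gray!15] (-0.8,-0.78) rectangle (-0.03,-0.62);
\fill[gray!15] (0.03,-0.78) rectangle (0.8,-0.62);
\draw[dotted,thick] (-0.8,-0.7)--(-0.5,-0.2)--(0.5,-0.2)--(0.8,-0.7);
\end{tikzpicture}
\caption{The bold cycle $J$ surrounds the whole dashed square $S_1'$. A two-ended tree (dotted) can cross $J$ only within the small squares $S_2$ and $S_3$.}
\label{fig_theta}
\end{figure}

\begin{proof}
Let $T,T'$ be the two one-ended trees. Choose first $r$ and then $M<\infty$ so that, with probability greater than $2/3$,
\begin{enumerate}
\item[(i)] $B_r$ meets both $T$ and $T'$, and meets at most $M$ two-ended trees.
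\end{enumerate}
We show that $N_2\leq2M$. If not, we can choose $r'\geq r$ and then $R\geq r'$ so that, still with probability greater than $2/3$, property (i) holds together with
\begin{enumerate}
\item[(ii)] $B_{r'}$ meets more than $2M$ two-ended trees, and $\Past(B_{r'})\subset B_R$.
\end{enumerate}
Fix three distinct points $z_1,z_2,z_3\in3R\Z^2$. By \emph{stationarity} and a union bound, with positive probability the translates of (i) and (ii) hold around all three. Fix such a realization, and set $S_i\coloneqq z_i+B_r$ and $S_i'\coloneqq z_i+B_{r'}$. The squares $S_i'$ are separated by Lemma~\ref{lem_past}, and hence so are the squares $S_i$.

Consider the skeleton of $S_1,S_2,S_3$. Let $a$ be the median of $x_{1,T},x_{2,T},x_{3,T}$ in $F_T$, that is, the point whose paths to these three points pairwise share only $a$. Define $a'\in F_{T'}$ in the same way. Let $P_i$ be the arc that runs from $a$ to $x_{i,T}$ in $F_T$, then along two spokes through $z_i$ to $x_{i,T'}$, and then to $a'$ in $F_{T'}$. By Lemma~\ref{lem_skeleton}, the arcs $P_1,P_2,P_3$ are simple and share only their endpoints. By the theta lemma, after relabeling, $z_1$ lies inside the Jordan curve $J\coloneqq P_2\cup P_3$.

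The curve $J$ consists of four spokes in $S_2\cup S_3$, the path of $T$ from $x_{2,T}$ to $x_{3,T}$, and the path of $T'$ from $x_{2,T'}$ to $x_{3,T'}$. These two paths are covered by rays starting in $S_2\cup S_3$. Since $S_1',S_2',S_3'$ are separated, $J$ avoids $S_1'$. As $S_1'$ is connected and contains $z_1$, all of $S_1'$ lies inside $J$.

A two-ended tree meeting $S_1'$ is connected and unbounded, so it meets $J$. It is disjoint from $T$ and $T'$, so it meets $S_2$ or $S_3$. By (i) there are at most $2M$ such trees, which contradicts (ii).
\end{proof}

\begin{remark}
Nothing so far uses that the edges of $G$ are straight. The proofs therefore also cover edges drawn as arbitrary simple arcs, an extension noted in~\cite{GSa}.
\end{remark}

\section{Examples}\label{sec_examples}

It remains to realize every admissible triple. It is enough to do so with a forest that is stationary and ergodic under $\Z^2$, since shifting it by an independent uniform vector of $[0,1)^2$ makes it stationary and ergodic under $\R^2$.

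Let $T$ be the uniform spanning tree of $\Z^2$. Let $T^*$ be its dual, formed by the edges of the lattice $(\frac12,\frac12)+\Z^2$ that do not cross $T$. We use the following standard facts~\cite{Pem,BLPS}: the law of $T$ is invariant and ergodic under $\Z^2$, and almost surely $T$ and $T^*$ are one-ended spanning trees of their lattices. All our examples are translation-equivariant functions of $T$.

\begin{lemma}[Contours]\label{lem_contour}
Let $U$ be an infinite subtree of $T$ and let $0<\varepsilon\leq\frac14$. Then $L(U,\varepsilon)\coloneqq\partial(U+B_\varepsilon)$ is a bi-infinite simple polygonal path. At most $12$ of its edges meet $B_{1/2}$, and none does if $0\notin U$.
\end{lemma}

\begin{proof}
The horizontal and vertical lines with coordinate in $\Z\pm\varepsilon$ cut the plane into closed rectangles, one for each vertex, each edge and each face of $\Z^2$. The set $A\coloneqq U+B_\varepsilon$ is the union of the rectangles of the vertices and edges of $U$. Let $A'$ be the union of the other rectangles. Then $L(U,\varepsilon)=A\cap A'$, and we view it as a graph whose edges are sides of rectangles. Twelve sides meet $B_{1/2}$, and none of them lies in $A$ if $0\notin U$.

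Around any corner, the four rectangles belong in turn to a vertex, an edge, a face and an edge. The face rectangle is never in $A$, and an edge rectangle is in $A$ only if the vertex rectangle is. So those in $A$ are consecutive, and every vertex of $L(U,\varepsilon)$ has degree two.

The set $A$ is connected. So is $A'$, because $T^*\subset A'$ links all the face rectangles, and every rectangle touches one of these. The plane is unicoherent~\cite[\S57]{Kur}: two closed connected sets that cover it have a connected intersection.\footnote{Here is the classical proof. Otherwise, some continuous $f:\R^2\to[0,1]$ maps $A\cap A'$ onto $\{0,1\}$. The function equal to $e^{i\pi f}$ on $A$ and to $e^{-i\pi f}$ on $A'$ is continuous on $\R^2$, so it equals $e^{i\pi h}$ for a continuous real function $h$. Then $h-f$ is constant on $A$ and $h+f$ is constant on $A'$. So $f$ is constant on $A\cap A'$, a contradiction.} Hence $L(U,\varepsilon)$ is connected. It is unbounded, because each large circle about the origin meets both $A$ and $A'$, and thus meets $A\cap A'$. An infinite connected graph with all degrees equal to two is a bi-infinite path.
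\end{proof}

Put $\varepsilon_j\coloneqq1/(j+3)$ for $j\geq1$. If $U'\subset U$ and $\varepsilon'<\varepsilon$, then $U'+B_{\varepsilon'}$ lies in the interior of $U+B_\varepsilon$, so the two contours are disjoint. All contours avoid $T^*$, and the contours $L(T,\varepsilon)$ also avoid $T$. The points of $(\frac13,\frac13)+\Z^2$ avoid $T$, $T^*$ and all contours. Adding them as isolated vertices changes $N_0$ from $0$ to $\infty$, so we need only treat $N_0=0$.

\subsection*{Finitely many two-ended trees}

For $0\leq n<\infty$, take the contours $L(T,\varepsilon_j)$ with $1\leq j\leq n$, together with none, one or both of $T$ and $T^*$. This gives $N_2=n$ with any $N_1\in\{0,1,2\}$. The number of edges meeting a unit square is bounded.

\subsection*{Infinitely many two-ended trees}

Remove the first $k$ edges from each ray $\pi_v$ of $T$, $v\in\Z^2$, and let $T_k$ be the union of the shortened rays. Since rays merge, $(T_k)_{k\geq0}$ is a decreasing sequence of infinite subtrees of $T$. If $0\in T_k$, the past of $0$ in $T$ contains a path of $k$ edges. This past is bounded, so $\P(0\in T_k)\to0$. Choose $k_1<k_2<\cdots$ with $\P(0\in T_{k_j})\leq2^{-j}$.

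The contours $L(T_{k_j},\varepsilon_j)$, $j\geq1$, are disjoint bi-infinite paths. By Lemma~\ref{lem_contour}, the expected number of their edges meeting $B_{1/2}$ is at most $12\sum_{j\geq1}2^{-j}=12$. Their union is thus locally finite and has finite edge intensity. Taken with or without $T^*$, it gives $N_2=\infty$ with $N_1=1$ or $N_1=0$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The triple is constant by \emph{ergodicity}. Propositions~\ref{prop_classical}, \ref{prop_N1} and~\ref{prop_N2} give the constraints, and the examples above realize every triple that satisfies them.
\end{proof}

\section{The directed case}\label{sec_directed}

We finish by deducing the dichotomy, along the lines of~\cite[Section 3]{GSa}. For $k\in\Z$, let $\ell_k\coloneqq\R\times\{k\}$. We use twice that a finite random subset of $\ell_k$ whose law is invariant under horizontal translations is almost surely empty. Indeed, its rightmost point is equally likely to fall in each unit interval.

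\begin{proof}[Proof of Theorem~\ref{thm_directed}]
Each point of $G$ starts a unique infinite directed path, which is simple, and two such paths in the same tree merge. In particular $N_0=0$.

The bi-infinite path of a two-ended tree is directed towards the common end of these paths, so it has a last point on $\ell_k$ for all large $k$. If $N_2<\infty$, then for each $k$ these last points form a finite subset of $\ell_k$, which must be empty. Hence $N_2\in\{0,\infty\}$. As $G$ is non-empty and no tree has more than two ends, it remains to show that a one-ended tree $T$ must be the whole of $G$.

For a tree $C$, let $X_k(C)$ be the set of points of $C\cap\ell_k$ whose directed path afterwards stays strictly above $\ell_k$. This set is locally finite, and non-empty for all large $k$. Since $N_1\leq2$, the leftmost and rightmost points of the sets $X_k(C)$ with $C$ one-ended, when they exist, form a finite subset of $\ell_k$. It must be empty, so $X_k(T)$ is unbounded in both directions for all large $k$.

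Suppose that there is another tree $C$. For large $k$, pick $y\in X_k(C)$ and $x,x'\in X_k(T)$ on either side of $y$. The segment $[x,x']$ and the directed paths from $x$ and $x'$, stopped where they merge, form a Jordan curve. Near $y$ this curve coincides with $\ell_k$, and the points below $\ell_k$ are outside it. The directed path from $y$ therefore enters its inside. This path never returns to $\ell_k$ and never meets $T$, so it stays bounded, which is impossible.
\end{proof}

\end{document}
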